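\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

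\title{Families of curves with ample Hodge bundle and Higgs field of prescribed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cU\subseteq\cK$ be the flat summand of the Hodge bundle and the kernel of the Higgs field of a semistable family of curves of genus $g\geq2$. Through any curve, and for any $0\leq r<g$, Gonz\'alez-Alonso and Torelli found a family over a projective base with $\rk\cK=r$ and $\rk\cU\leq\frac{g+1}{2}$. We show that one can always achieve $\cU=0$. The family can also be made to pass through any finite set of curves and to have the whole mapping class group as monodromy. For $r>g-\Cliff(C)$ we determine all the ranks of $\cU$ that occur through a given curve $C$. For families supported on rigid divisors we prove that the possible pairs $(u,r)=(\rk\cU,\rk\cK)$ are exactly those with $u\leq r<g$ and $4u\leq g+r+2$.
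\end{abstract}

\maketitle

\section{Introduction and notations}

By a \emph{projective family} we mean a semistable family $f\colon\cC\to B$ of complex curves of genus $g\geq2$, with smooth general fibre, over a smooth connected projective curve. Its Hodge bundle $f_*\omega_f$ is the direct sum of an ample bundle and a flat unitary bundle $\cU$ \cite{Fuj78,CD16}. The latter lies in the kernel $\cK$ of the Higgs field, and $\rk\cK<g$ unless $f$ is isotrivial. Gonz\'alez-Alonso and Torelli asked which ranks these two bundles can have. They proved that for every curve $C$ and every $0\leq r<g$ there is a projective family through $C$ with $\rk\cK=r$ and $\rk\cU\leq\frac{g+1}{2}$, and they obtained $\cU=0$ when the Jacobian of $C$ is simple \cite[Theorem 1.1 and Corollary 1.2]{GT}.

Our first result gives $\cU=0$ with no hypothesis on the curve. It also allows one to prescribe any finite number of fibres, together with tangent directions. Supporting divisors are recalled in Definition \ref{df:support}, and $\Mod_g$ denotes the mapping class group.

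\begin{theorem}\label{thm:main}
Let $C_1,\dots,C_N$ be any smooth projective curves of genus $g\geq2$ and let $0\leq r<g$. There is a non-isotrivial projective family $f$ having every $C_i$ as a fibre, such that
$$\rk\cK=r,\qquad \cU=0,$$
and whose monodromy group is all of $\Mod_g$. In particular $f_*\omega_f$ is ample.

Given non-zero classes $\xi_i\in H^1(C_i,T_{C_i})$ supported on divisors of degree at most $g-r$, one can require in addition that $\xi_i$ be the Kodaira--Spencer class of $f$ at $C_i$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $g\geq2$ and $0\leq r<g$.
\begin{enumerate}
\item A pair $(\rk\cU,\rk\cK)=(u,r)$ is realized by projective families through every curve of genus $g$ if and only if $u=0$.
\item If $r>g-\Cliff(C)$, a non-zero $\xi\in H^1(C,T_C)$ is the Kodaira--Spencer class of a projective family with $\rk\cK=r$ if and only if the kernel of $\cup\xi\colon H^0(\omega_C)\to H^1(\cO_C)$ has dimension at least $r$.
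\end{enumerate}
\end{corollary}

Special curves also lie on families with $\cU\neq0$, and for large kernels we can say exactly which ranks appear. Consider a finite map $\varphi\colon C\to Y$ of smooth curves and an effective divisor $D$ contained in its ramification divisor. We call $(\varphi,D)$ a \emph{tight pair} if, for every factorization $C\xrightarrow{\psi}Y'\xrightarrow{\chi}Y$ of $\varphi$ with $\deg\chi>1$, the map $\chi$ is ramified at some point of $\psi(D)$. This holds automatically if $\deg\varphi$ is prime and $D\neq0$.

\begin{theorem}\label{thm:curve}
Let $C$ be a smooth projective curve of genus $g$, let $g-\Cliff(C)<r<g$ and let $u\geq1$. There is a projective family through $C$ with $\rk\cK=r$ and $\rk\cU=u$ if and only if there is a tight pair $(\varphi\colon C\to Y,D)$ with $g(Y)=u$ and $\deg D=g-r$.
\end{theorem}

The bound $\frac{g+1}{2}$ of \cite{GT} is proved there for all families that are minimally supported on rigid divisors \cite[Lemma 3.2]{GT}. We call these families \emph{rigidly supported}, and we find the exact range of their invariants.

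\begin{theorem}\label{thm:pairs}
Let $g\geq2$ and $0\leq u\leq r<g$. There is a rigidly supported projective family of genus $g$ with $\rk\cU=u$ and $\rk\cK=r$ if and only if
\begin{equation}\label{eq:bound}
4u\leq g+r+2.
\end{equation}
Moreover, \eqref{eq:bound} holds for every non-isotrivial projective family whose general fibre has Clifford index greater than $g-r$, and for every projective family with $r=g-1$ and $g\geq8$.
\end{theorem}

Thus for $u\leq\frac{g+2}{3}$ every $r$ with $u\leq r<g$ occurs. On the other hand, for $g\geq8$ the pair $(u,g-1)$ occurs exactly when $u\leq\frac g2$, so not all pairs with $u\leq\frac{g+1}{2}$ are geometric. We do not determine all the pairs outside the range \eqref{eq:bound}. Some of them do occur, for families that are not rigidly supported: see the examples of \cite{CD16}, whose kernels are computed in \cite[Proposition 4.3]{GT}, and Remark \ref{rmk:outside}.

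The condition on the Clifford index is complementary to the bound $\rk\cU\leq g-c_f$ of Gonz\'alez-Alonso, Stoppino and Torelli \cite{GST}, where $c_f$ is the Clifford index of the general fibre; that bound extends a result of \cite{BGN}. Theorem \ref{thm:pairs} says that either the whole kernel satisfies $\rk\cK\leq g-c_f$ or \eqref{eq:bound} holds. A pointwise description of $\cU$ inside $\cK$, of a different nature, is given in \cite{GT2}.

We now describe the methods. From \cite{GT} we take the idea of controlling $\cK$ by moving $g-r$ branch points of a covering of $\bP^1$. Theorem \ref{thm:main} needs two further facts. First, finitely many given curves can be presented as coverings with the same fixed branch points. We prove this by attaching many small sheets and correcting the resulting error in moduli with Brouwer's theorem. Each attachment is a classical Schiffer variation \cite{Gar}, and adding branch points to gain flexibility is an idea familiar from \cite{GHS}. Second, moving a single branch point already connects all simple coverings with the given branch locus, and produces the whole mapping class group. For the necessary conditions in Theorems \ref{thm:curve} and \ref{thm:pairs} we refine the Castelnuovo--de Franchis argument of \cite{Gon,GST,PT} by keeping track of the ramification. For the sufficient conditions we unfold the ramification of a tight pair explicitly.

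Section \ref{sec:support} collects known facts on supporting divisors, and Section \ref{sec:flat} computes the flat bundle of rigidly supported families. Sections \ref{sec:common} and \ref{sec:one} contain the two results on coverings of $\bP^1$. The statements above are proved in Section \ref{sec:proofs}.

\section{Supporting divisors and meromorphic vector fields}\label{sec:support}

For $\xi\in H^1(C,T_C)$ we write $\rk\xi$ and $\ker\xi$ for the rank and kernel of $\cup\xi\colon H^0(\omega_C)\to H^1(\cO_C)$. At a general point of the base of a family, the fibre of $\cK$ is the kernel of the Kodaira--Spencer class. Over a disk of regular values, $\cU$ is spanned by the \emph{flat sections} of the Hodge bundle, that is, by the families of holomorphic forms with constant periods \cite[Section 2]{GST}. Both ranks can therefore be computed over any such disk, and they are invariant under base change.

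\begin{definition}\label{df:support}
Let $D$ be an effective divisor on $C$ and let $\delta\colon H^0(T_C(D)_{|D})\to H^1(T_C)$ be the connecting homomorphism. A class $\xi$ is \emph{supported} on $D$ if it lies in the image of $\delta$, and \emph{minimally} so if no smaller divisor supports it. The divisor $D$ is \emph{rigid} if $h^0(\cO_C(D))=1$. A non-isotrivial family is \emph{rigidly supported} if the Kodaira--Spencer class of its general fibre is minimally supported on a rigid divisor.
\end{definition}

The next two lemmas follow from \cite{Gon,BGN}. We include the short proofs.

\begin{lemma}\label{lem:rank}
Let $\xi=\delta(\nu)$ with $\nu\in H^0(T_C(D)_{|D})$. Then $\rk\xi\leq\deg D$. Equality holds if and only if $D$ is rigid and $\nu$ generates $T_C(D)_{|D}$, and in that case $\ker\xi=H^0(\omega_C(-D))$.
\end{lemma}
\begin{proof}
By Serre duality, $\cup\xi$ is a non-zero multiple of the bilinear form $(\alpha,\beta)\mapsto\sum_p\operatorname{Res}_p(\nu\alpha\beta)$. This is the pull-back of a form on $H^0(\omega_{C|D})$, which is non-degenerate exactly when $\nu$ is a generator. By Riemann--Roch, the restriction $H^0(\omega_C)\to H^0(\omega_{C|D})$ is surjective exactly when $D$ is rigid.
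\end{proof}

Hence a family with $\rk\cK=g-d<g$ is rigidly supported if and only if its general Kodaira--Spencer class is supported on a divisor of degree $d$.

Recall that $\Cliff(D)=\deg D-2h^0(\cO_C(D))+2$. One has $\Cliff(D)\geq\Cliff(C)$ whenever $h^0(\cO_C(D))\geq2$ and $h^0(\omega_C(-D))\geq2$, and $\Cliff(C)\leq\frac{g-1}{2}$.

\begin{lemma}\label{lem:cliff}
Let $1\leq d<\Cliff(C)$. Every effective divisor of degree $d$ on $C$ is rigid, and every $\xi$ of rank $d$ is supported on such a divisor.
\end{lemma}
\begin{proof}
A divisor $D$ of degree $d$ has $h^0(\omega_C(-D))\geq2$ and $\Cliff(D)\leq d$, so it is rigid.

Let $0\to\cO_C\to E\to\omega_C\to0$ be the extension with class $\xi$, so that $h^0(E)=g+1-d$. The decomposable vectors in $\bigwedge^2H^0(E)$ form a cone of dimension $2g-2d-1>g$. Some non-zero decomposable vector therefore maps to zero in $H^0(\omega_C)$, and $E$ has a line subbundle $L$ with $h^0(L)\geq2$. The map $L\to\omega_C$ is non-zero, so $L=\omega_C(-D)$ for a divisor $D$ supporting $\xi$. Now
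$$g+1-d\leq h^0(\omega_C(-D))+h^0(\cO_C(D))=g+1-\Cliff(D).$$
Thus $\Cliff(D)\leq d<\Cliff(C)$, which forces $D$ to be rigid of degree at most $d$. By Lemma \ref{lem:rank} the degree is $d$.
\end{proof}

Let $f\colon\cC\to\Delta$ be a smooth family over a disk with coordinate $t$, and let $\cD$ be an effective divisor containing no fibre. We write $D_t=\cD_{|C_t}$. A \emph{lift with poles on $\cD$} is a meromorphic vector field $v$ on $\cC$ which in local coordinates $(z,t)$ reads
$$v=\partial_t+c(z,t)\,\partial_z,\qquad c\in\cO_{\cC}(\cD).$$
If $v$ exists, the Kodaira--Spencer class of $C_t$ is $\xi_t=\pm\delta(\nu_t)$, where $\nu_t$ is the polar part of $c\,\partial_z$ along $D_t$. The obstruction to the existence of $v$ is the image of the Kodaira--Spencer class in $H^1(\cC,T_{\cC/\Delta}(\cD))$.

Flat sections are the restrictions of closed holomorphic $1$-forms on $\cC$ \cite{PT}. A lift $v$ singles out one such form.

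\begin{lemma}\label{lem:lift}
Suppose that $\rk\cK=g-d$ and that $v$ is a lift with poles on a divisor $\cD$ of relative degree $d$. Then every flat section $\eta$ is the restriction of a unique closed holomorphic $1$-form $\widetilde\eta$ on $\cC$ with $\widetilde\eta(v)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:rank}, applied to the general fibre, $\eta$ vanishes on $\cD$. If $\eta=h\,dz$ locally, the only meromorphic lifting that kills $v$ is $\widetilde\eta=h\,(dz-c\,dt)$, and it is holomorphic. Write $d\widetilde\eta=dt\wedge\beta$. The restriction of $\beta$ to $C_t$ is a holomorphic form whose periods are the derivatives of those of $\eta_t$. It is therefore zero.
\end{proof}

We will also use the tubular Castelnuovo--de Franchis theorem.

\begin{theorem}[\cite{GST}]\label{thm:cdf}
Let $\omega_1,\dots,\omega_k$, with $k\geq2$, be closed holomorphic $1$-forms on $\cC$ such that $\omega_i\wedge\omega_j=0$ for all $i,j$, and whose restrictions to a general fibre are linearly independent. Over a smaller disk, they are pull-backs of holomorphic forms under a morphism to a fixed smooth projective curve.
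\end{theorem}

\section{The flat bundle of a rigidly supported family}\label{sec:flat}

In this section we pass from rigidly supported families to tight pairs and back.

\begin{proposition}\label{prop:necessary}
Let $f$ be a rigidly supported projective family with $\rk\cK=g-d$ and $\rk\cU=u\geq1$. Then every smooth fibre $C$ has a tight pair $(\varphi\colon C\to Y,D)$ with $g(Y)=u$ and $\deg D=d$.
\end{proposition}
\begin{proof}
We restrict $f$ to a small disk $\Delta$ with $C_0=C$, and keep the name $\cC$ for the total space.

\emph{Step 1: the vector field.} Since $u\geq1$ we have $d\leq g-1<2g-2$. So the spaces $H^1(C_t,T_{C_t}(D))$ form a vector bundle over the relative $d$-th symmetric product. The pairs $(t,D)$ such that $D$ supports $\xi_t$ are the zeros of a section of this bundle. They form an analytic set which is proper and surjective over $\Delta$. After a base change $t\mapsto t^m$ and shrinking, this set has a section, which is a divisor $\cD$. The obstruction to a lift with poles on $\cD$ is a section of the vector bundle $R^1f_*T_{\cC/\Delta}(\cD)$ that vanishes at every point. Hence a lift $v$ exists.

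\emph{Step 2: rationality.} Let $U\subset H^1(C,\bC)$ be the space of flat sections. We claim that $U\oplus\overline U$ is defined over $\bQ$.

If $u\geq2$, the forms $\widetilde\eta$ of Lemma \ref{lem:lift} all kill $v$, so their wedge products vanish. Over a smaller disk, Theorem \ref{thm:cdf} gives a map $\phi$ to a curve $Y_1$ with $U\subseteq\phi^*H^0(\omega_{Y_1})$. All pull-backs are flat, so equality holds and the claim follows.

If $u=1$, the local system underlying $\cU$ has finite monodromy \cite[Corollaire 4.2.8]{Del}. After a finite base change of the projective family it is trivial. By the theorem of the fixed part \cite[\S4.1]{Del}, the monodromy invariants then form a rational sub-Hodge structure whose $(1,0)$-part is $U$.

\emph{Step 3: the map.} By Step 2 the periods form a lattice $\Lambda\subset U^\vee$. Integrating the forms $\widetilde\eta$ gives a holomorphic map $a\colon\cC\to U^\vee/\Lambda$ with $da(v)=0$. The flow of $v$ identifies open subsets of nearby fibres and preserves $a$. Hence the irreducible curve $a(C_t)$ does not depend on $t$. Lifting $a$ to the normalization $Y$ of this curve, we get a map $\Phi\colon\cC\to Y$ which is non-constant on fibres and satisfies $d\Phi(v)=0$ and $g(Y)\geq u$. Any fixed curve dominated in this way by the fibres has genus at most $u$, because its forms pull back to flat sections. So $g(Y)=u$.

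\emph{Step 4: tightness.} Among all maps $\Phi$ with these properties, defined over disks centred at $0$, choose one of minimal degree on the fibres. Put $\varphi=\Phi_{|C}$ and $D=D_0$. In local coordinates $c\,\partial_z\Phi=-\partial_t\Phi$ is holomorphic. By Lemma \ref{lem:rank} the polar divisor of $c$ is exactly $\cD$, so $\partial_z\Phi$ vanishes on $\cD$. Thus $D$ is contained in the ramification divisor of $\varphi$.

Suppose that $\varphi=\chi\circ\psi$, with $\chi\colon Y'\to Y$ unramified at the points of $\psi(D)$. Near each point of $D$, extend $\psi$ to $\cC$ by composing $\Phi$ with a local inverse of $\chi$. Near the other points of $C$, extend $\psi$ as a constant along the flow of $v$. Both extensions are constant along $v$ and they agree on $C$, so they glue. Over a smaller disk we obtain $\Psi\colon\cC\to Y'$ with $d\Psi(v)=0$ and $\Phi=\chi\circ\Psi$. Then $u=g(Y)\leq g(Y')\leq u$, and minimality gives $\deg\chi=1$.
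\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $(\varphi\colon C\to Y,D)$ be a tight pair with $D$ rigid of degree $d\geq1$. Then there is a rigidly supported projective family through $C$ with $\rk\cK=g-d$ and $\rk\cU=g(Y)$.
\end{proposition}
\begin{proof}
\emph{Step 1: the family.} Let $p$ be a point of $D$, with multiplicity $k$ and ramification index $e>k$. Choose a rational function $x$ on $Y$ which is a coordinate on a small disk $\Delta_p$ centred at $\varphi(p)$. On the component $N_p$ of $\varphi^{-1}(\Delta_p)$ containing $p$ we can write $x=z^e$. For small $t$, replace $N_p\to\Delta_p$ by the covering $N_{p,t}\to\Delta_p$ given by
\begin{equation}\label{eq:unfold}
x=z^e-tz^{e-k}.
\end{equation}
Near the boundary of $\Delta_p$ this covering is identified with the original one by continuity in $t$. Doing so for all $p$ gives a holomorphic family of coverings $\varphi_t\colon C_t\to Y$ with $\varphi_0=\varphi$.

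The lift $v$ of $\partial_t$ along which the map to $Y$ is constant is holomorphic outside the disks $N_{p,t}$. On these disks it equals
$$v=\partial_t+\frac{z}{ez^k-(e-k)t}\,\partial_z.$$
Its polar divisor $\cD$ satisfies $D_0=D$. For small $t\neq0$ the divisor $D_t$ is reduced and rigid, and $v$ has a pole at each of its points. Lemma \ref{lem:rank} gives $\rk\cK=g-d$.

The branch points of $\varphi_t$ are algebraic functions of $t$, and there are only finitely many coverings of given degree with a given branch divisor. So the $\varphi_t$ lie on an algebraic curve in the moduli space of coverings of $Y$, and the $C_t$ lie on an irreducible algebraic curve in the moduli space of curves. By semistable reduction, a finite cover of this curve gives a projective family through $C$. It has the same ranks as the local family and is rigidly supported. It remains to compute $\cU$ for the local family.

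\emph{Step 2: the flat sections.} Forms on $Y$ pull back to flat sections. Conversely, let $\eta$ be flat and fix a small $t\neq0$. Near a point $q\in D_t$ there are coordinates $(\zeta,t)$ with $x=\zeta^2+y(t)$, and $y'(t)\neq0$ because $v$ has a pole at $q$. Thus $(\zeta,x)$ are also coordinates. The form $\widetilde\eta$ of Lemma \ref{lem:lift} is closed and proportional to $dx$, so $\widetilde\eta=F(x)\,dx$. Therefore $\eta_t$ is invariant under the local involution $\zeta\mapsto-\zeta$.

Write $\eta_t=h\,\varphi_t^*\alpha$, where $\alpha$ is a non-zero meromorphic form on $Y$. Let $C_t\xrightarrow{\psi}Y'\xrightarrow{\chi}Y$ be the factorization with $\bC(Y')=\bC(Y)(h)$. All functions on $Y'$ are invariant under the local involutions, so $\psi$ is ramified at every point of $D_t$. As $\varphi_t$ has index $2$ there, $\chi$ is unramified at the points of $\psi(D_t)$.

We claim that $\chi$ maps the component $N'=\psi(N_{p,t})$ of $\chi^{-1}(\Delta_p)$ isomorphically onto $\Delta_p$. Otherwise $\chi$ is ramified at some $q'\in N'$. Every point of $N_{p,t}$ over $q'$ is a critical point of \eqref{eq:unfold} outside $D_t$, and hence is the point $z=0$. So $q'$ is the only ramification point of the connected covering $N'\to\Delta_p$, which must then be totally ramified over the centre. This makes $z=0$ the only zero of $z^e-tz^{e-k}$, which is false.

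Now define $C\to Y'$ as $\psi$ outside the disks $N_p$ and as $(\chi_{|N'})^{-1}\circ\varphi$ on each $N_p$. This is a factorization of $\varphi$ in which $\chi$ is unramified at the image of $D$. By tightness $Y'=Y$. So $\eta_t$ is the pull-back of a form on $Y$, which is holomorphic because $\eta_t$ is. Hence $\rk\cU=g(Y)$.
\end{proof}

\section{Coverings of $\bP^1$ with common branch points}\label{sec:common}

In this section we present any finite set of curves as coverings of $\bP^1$ whose branch divisors differ only by the images of prescribed divisors.

\begin{proposition}\label{prop:common}
Let $C_1,\dots,C_N$ be smooth projective curves of genus $g\geq2$, and let $D_i$ be an effective divisor of degree $d$ on $C_i$. There are a finite set $V\subset\bP^1$ and coverings $\pi_i\colon C_i\to\bP^1$, all of the same degree $n\geq2g+1$, such that:
\begin{enumerate}
\item the ramification divisor of $\pi_i$ is $D_i+R_i$, where $R_i$ is reduced and maps bijectively onto $V$;
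\item the sets $V,\pi_1(D_1),\dots,\pi_N(D_N)$ are pairwise disjoint.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: initial coverings.} Put $k=2g+2d+4$. Choose a reduced divisor $E_i$ of degree $k$ on $C_i$, disjoint from $D_i$, and set
$$W_i=\{\phi\in H^0(\cO_{C_i}(E_i))\mid d\phi\text{ vanishes on }D_i\}.$$
Sections of $\cO_{C_i}(E_i)$ have arbitrary jets along any effective divisor of degree at most $2d+4$. The conditions defining $W_i$ involve only a divisor of degree at most $2d$. So a general $\phi\in W_i$ has polar divisor $E_i$, and at the points of $D_i$ the form $d\phi$ vanishes exactly to the prescribed order. For $p\in D_i$ and distinct points $q,q'\notin D_i\cup E_i$, consider the following conditions:
\begin{itemize}
\item $d\phi$ vanishes twice at $q$;
\item $d\phi(q)=0$ and $\phi(q)=\phi(p)$;
\item $d\phi(q)=d\phi(q')=0$ and $\phi(q)=\phi(q')$.
\end{itemize}
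They have codimension $2$, $2$ and $3$ in $W_i$, and depend on $1$, $1$ and $2$ parameters. A general $\phi_i\in W_i$ therefore satisfies none of them. Its ramification outside $D_i$ is reduced and maps bijectively onto a set $A_i\subset\bC\setminus\phi_i(D_i)$. The number $|A_i|=2k+2g-2-d$ does not depend on $i$. Adding constants to the $\phi_i$, we make the sets $A_i\cup\phi_i(D_i)$ pairwise disjoint.

Let $\cT$ be the product of the Teichm\"uller spaces of the curves $C_i$, pointed by the supports of the $D_i$. Let $S\subset\cT$ be a small closed coordinate ball whose centre $0$ is the given tuple. For $s\in S$ we have curves $C_{i,s}$ and divisors $D_{i,s}$, with the same multiplicities as $D_i$. After extending the points of $E_i$ to sections of the universal curve, the spaces $W_i$ form a vector bundle. Hence, for $S$ small, the $\phi_i$ extend to functions $\phi_{i,s}$ on $C_{i,s}$ with the same properties. We write $A_{i,s}$ for the corresponding sets.

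\emph{Step 2: attaching sheets.} Let $a_1(s),\dots,a_M(s)$ be the points of $\bigcup_iA_{i,s}$. Shrinking $S$, choose smooth embeddings $\gamma_s\colon[0,M]\to\bC$, depending smoothly on $s$, which avoid all the sets $\phi_{i,s}(D_{i,s})$ and satisfy $\gamma_s(j)=a_j(s)$ for $j=1,\dots,M$. From now on $S$ is fixed. For $m\geq2$ put
$$V_m(s)=\{\gamma_s(j/m)\mid \epsilon\leq j\leq mM\},$$
where $\epsilon\in\{0,1\}$ is chosen so that $|V_m(s)|-|A_i|$ is even.

Fix $i$. Order $V_m(s)\setminus A_{i,s}$ along the arc and divide it into consecutive pairs. The two points of a pair are either neighbours in $V_m(s)$, or are separated by one point of $A_{i,s}$. For each pair, let $w$ be the affine coordinate on $\bC$ taking the values $-2$ and $2$ on it, and consider the filled ellipse
$$\Omega=\{w=\zeta+\bar\zeta/4\mid|\zeta|\leq2\}.$$
Its semi-axes in the coordinate $w$ are $5/2$ and $3/2$. So it extends beyond each point of the pair by one eighth of the distance between them.

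As $m\to\infty$, at scale $1/m$ the arcs converge to straight lines traversed at constant speed, uniformly in $s$. In this limit an ellipse extends beyond its pair by at most a quarter of a step, while different pairs are at least one step apart. Hence for large $m$ and all $s$, the ellipses belonging to $i$ are pairwise disjoint and avoid $\phi_{i,s}(D_{i,s})$. Each of them meets $A_{i,s}$ only in the point separating its pair, if there is one, and that point is interior.

Since $k\geq3$, over each ellipse there is a sheet of $\phi_{i,s}$ with no ramification. Choose one continuously in $s$, which is possible because $S$ is a ball. The function $\zeta+1/\zeta$ is injective on $|\zeta|>1$ and equals $\zeta+\bar\zeta/4$ on $|\zeta|=2$. We remove the chosen copy of $\Omega$ from $C_{i,s}$ and glue in the disk $|\zeta|\leq2$ by means of
$$w=\zeta+1/\zeta.$$
The same formula extends the covering map over the new disk. This raises the degree by one and creates two simple ramification points $\zeta=\pm1$, lying over the pair.

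After doing this for all pairs we have a curve $C_{i,s}^m$ of genus $g$, which still contains $D_{i,s}$, and a covering $C_{i,s}^m\to\bP^1$ of degree
$$n=k+\tfrac12\bigl(|V_m(s)|-|A_i|\bigr).$$
These coverings satisfy (1) and (2) with $V=V_m(s)$.

\emph{Step 3: restoring the moduli.} The maps $\zeta\mapsto\zeta+\bar\zeta/4$ on the new disks, together with the identity elsewhere, define a $\frac53$-quasiconformal homeomorphism $C_{i,s}^m\to C_{i,s}$ of pointed curves. It gives a marking of $C_{i,s}^m$, and so we obtain a map $\Theta_m\colon S\to\cT$.

Trivialize the pointed universal curves smoothly over $S$. Then $s$ and $\Theta_m(s)$ are represented by Beltrami coefficients $\mu_s$ and $\mu_{m,s}$ on $\coprod C_i$, all bounded by one constant smaller than $1$. For fixed $m$, if $s_j\to s$ then $\mu_{m,s_j}\to\mu_{m,s}$ almost everywhere. If $m\to\infty$ and $s_m\to s$, then $\mu_{m,s_m}\to\mu_s$ outside the preimages of the arc $\gamma_s$, which have measure zero.

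Under a uniform bound smaller than $1$, convergence almost everywhere of Beltrami coefficients implies locally uniform convergence of the normalized quasiconformal maps \cite{AB}, and hence convergence in $\cT$. Therefore $\Theta_m$ is continuous, and $\Theta_m(s)\to s$ uniformly on the compact ball $S$. For large $m$ the map $s\mapsto s-\Theta_m(s)$ sends $S$ to itself. By Brouwer's theorem it has a fixed point $s$. Then $\Theta_m(s)=0$, which gives $(C_{i,s}^m,D_{i,s})\cong(C_i,D_i)$ for all $i$.
\end{proof}

\section{Moving a single branch point}\label{sec:one}

Fix $g\geq2$ and $n\geq2g+1$, and put $b=2n+2g-2$. A connected covering of $\bP^1$ of degree $n$ and genus $g$ is \emph{simple} if it has $b$ distinct branch points. Simple coverings with given branch points correspond to $b$-tuples of transpositions that generate $S_n$ and have product $1$, up to simultaneous conjugation. They have no non-trivial automorphisms. Their Hurwitz space is a finite unramified covering of the configuration space of $b$ points and carries a universal family \cite{Ful}.

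\begin{lemma}\label{lem:twist}
Let $\pi$ be a simple covering and let $\Omega\subset\bP^1$ be a disk containing exactly two branch points. Let $\sigma$ be the half twist in $\Omega$ exchanging them. Put $e=1$, $2$ or $3$ according as their transpositions, read inside $\Omega$, are equal, are disjoint or share one letter. The lift of $\sigma^k$ starting at $\pi$ is closed if and only if $e\mid k$. The monodromy in $\Mod_g$ of the lift of $\sigma^e$ is a power of a Dehn twist if $e=1$, and is trivial otherwise.
\end{lemma}
\begin{proof}
The half twist acts on the two transpositions by $(\tau_1,\tau_2)\mapsto(\tau_1\tau_2\tau_1,\tau_1)$, with period $e$. If $e>1$, the other transpositions generate a group containing $\tau_1\tau_2$, and this element has the same orbits as $\langle\tau_1,\tau_2\rangle$. That group is thus transitive, and so equals $S_n$. Hence two tuples sharing these other entries are conjugate only if they are equal. This proves the first assertion.

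The monodromy of the lift of $\sigma^e$ is represented by a homeomorphism which is the identity outside $\pi^{-1}(\Omega)$. This preimage is a disjoint union of disks, together with one annulus if $e=1$.
\end{proof}

\begin{proposition}\label{prop:one}
Let $V\subset\bP^1$ be a set of $b-1$ points. Let $F_V$ be the curve parametrizing all simple coverings branched over $V\cup\{y\}$, with $y\notin V$ variable. Then $F_V$ is connected and the monodromy $\pi_1(F_V)\to\Mod_g$ is surjective.
\end{proposition}
\begin{proof}
Let $H$ be the space of simple coverings with one distinguished branch point $y$, and let $Q$ be the space of unordered configurations of $b-1$ points of $\bP^1$. Taking the other branch points gives a topological fibre bundle $H\to Q$ with fibres $F_V$.

\emph{Step 1: $H$ is connected and $\pi_1(H)\to\Mod_g$ is surjective.} Equivalently, the space $\widetilde H$ of points of $H$ with a Teichm\"uller marking of the curve is connected. Consider the tuples $(C,p,L,s_0,s_1)$ in which $C$ is a marked curve, $p\in C$, $L\in\Pic^n(C)$, and $s_0,s_1\in H^0(L)$ do not both vanish at $p$ while their Wronskian does. The triples $(C,p,L)$ form a connected manifold. As $n\geq2g+1$, the spaces $H^0(L)$ form a vector bundle over it which surjects onto the $1$-jets at $p$. The admissible pairs of $1$-jets form a line bundle over $\bC^2\setminus\{0\}$. So the tuples form a connected complex manifold. Those for which $(s_0:s_1)$ is a simple covering of degree $n$ form the complement of a proper closed analytic subset. This complement is connected and maps onto $\widetilde H$.

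\emph{Step 2: $F_V$ is connected.} We may take $V=\{v_1<\dots<v_{b-1}\}$ on the real line. The group $\pi_1(Q)$ is generated by the half twists $\sigma_j$ along the segments $[v_j,v_{j+1}]$. By Step 1 it acts transitively on the components of $F_V$. So it suffices to find one component fixed by every $\sigma_j$.

For real $y$ we list the transpositions in the order of the branch points and underline the one at $y$. Moving $y$ past a neighbour through one of the two half planes is a path in $F_V$. It gives one of the moves
$$(\underline\tau,\rho)\longleftrightarrow(\tau\rho\tau,\underline\tau),\qquad(\underline\tau,\rho)\longleftrightarrow(\rho,\underline{\rho\tau\rho}).$$
Let $F^0$ be the component containing the tuple in Clebsch normal form
$$\underbrace{(12),\dots,(12)}_{2g+1},\ \underline{(12)},\ (13),(13),\ (14),(14),\ \dots,\ (1n),(1n).$$
By Lemma \ref{lem:twist}, $\sigma_j^e$ fixes $F^0$ as soon as $F^0$ contains a tuple with $y\notin[v_j,v_{j+1}]$ whose entries at $v_j,v_{j+1}$ are of type $e$. There are three cases, according to these two entries in the tuple above.

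(a) If they are equal, $\sigma_j$ fixes $F^0$.

(b) If they are $(12)$ and $(13)$, the moves
$$(12),\underline{(12)},(13)\ \to\ (12),(13),\underline{(23)}\ \to\ (12),\underline{(23)},(12)\ \to\ \underline{(13)},(12),(12)$$
make them equal. So $\sigma_j$ fixes $F^0$.

(c) If they are $(1\,l)$ and $(1\ l{+}1)$ with $3\leq l<n$, then $\sigma_j^3$ fixes $F^0$. Move $\underline{(12)}$ to the right by moves of the first kind until it has passed $v_j$. Then move it past $v_{j+1}$ by a move of the second kind. The two entries become $(2\,l)$ and $(1\ l{+}1)$, which are disjoint. So $\sigma_j^2$ also fixes $F^0$, and hence so does $\sigma_j$.

\emph{Step 3: the monodromy.} We now have an exact sequence $\pi_1(F_V)\to\pi_1(H)\to\pi_1(Q)\to1$. By Step 1, the image $G$ of $\pi_1(F_V)$ is normal in $\Mod_g$, and there is an induced surjection $\pi_1(Q)\to\Mod_g/G$. Take $j$ as in case (c). By Lemma \ref{lem:twist}, both $\sigma_j^2$ and $\sigma_j^3$ lift to loops with trivial monodromy, based at points of the connected fibre $F_V$. Hence $\sigma_j$ maps to the identity of $\Mod_g/G$. All the generators of $\pi_1(Q)$ are conjugate, so $G=\Mod_g$.
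\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $d=g-r$. If the classes $\xi_i$ are not given, choose any non-zero ones supported on a point. Enlarging the supports, write $\xi_i=\delta(\nu_i)$ with $\nu_i\in H^0(T_{C_i}(D_i)_{|D_i})$ and $\deg D_i=d$. A general divisor of degree $d\leq g$ is rigid. By Lemma \ref{lem:rank} we may therefore add one more curve and class to the list, and assume that $\rk\xi_1=d$. Take $n$, $V$ and $\pi_i$ as in Proposition \ref{prop:common}, and put $b=2n+2g-2$.

\emph{Step 1: the parameter space.} Let $Z$ be the moduli space of coverings $C\to\bP^1$ of degree $n$, with $C$ smooth and connected of genus $g$, whose branch divisor is $V+P$ for an effective divisor $P$ of degree $d$ disjoint from $V$. It is quasi-projective, being locally closed in the space of stable maps \cite{FP}. An automorphism of such a covering fixes the $|V|=b-d>2g+2$ ramification points over $V$, so it is trivial. Thus $Z$ carries a universal family.

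Deformations of a covering are unobstructed, and they are given by independent deformations of its germs at the ramification points. Hence $Z$ is smooth of pure dimension $d$. Its tangent space is $H^0(T_C(D)_{|D})$, where $D$ is the part of the ramification divisor over $P$, and its Kodaira--Spencer map is $\delta$ (see \cite{Hor} and \cite[Section 2]{GT}). The $\pi_i$ give distinct points $z_i\in Z$, and the $\nu_i$ give non-zero tangent vectors at them.

The map $Z\to\Sym^d\bP^1=\bP^d$ sending a covering to $P$ has finite fibres. So the open set $Z^\circ$ of simple coverings is dense. It is a finite unramified covering of the connected space of reduced divisors $P$ disjoint from $V$. Fixing $d-1$ points of $P$ gives a curve as in Proposition \ref{prop:one}, which contains whole fibres of this covering. Therefore $Z^\circ$ is connected and $\pi_1(Z^\circ)\to\Mod_g$ is surjective.

\emph{Step 2: the base curve.} Let $\overline Z$ be the normalization of $\bP^d$ in $\bC(Z)$. It contains $Z$ as an open subset, by Zariski's main theorem. Let $\Sigma\subset\overline Z\setminus Z$ be the set of points where $\overline Z$ is singular or $V+P$ has fewer than $b-1$ distinct points. It is closed of codimension at least $2$.

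If $d=1$, put $B=\overline Z$. If $d\geq2$, blow up each $z_i$, and then the point of the exceptional divisor given by $\nu_i$. Let $B$ be a general linear curve section of the resulting projective variety. By Bertini's theorem $B$ is smooth and connected, and it avoids $\Sigma$. It meets each exceptional divisor of the second blow-ups transversally at general points. At such a point the map $B\to\overline Z$ passes through $z_i$ with derivative a non-zero multiple of $\nu_i$.

For $d\geq2$ the open set $Z'=Z^\circ\setminus\{z_1,\dots,z_N\}$ has the same fundamental group as $Z^\circ$. A general linear curve section of a smooth connected quasi-projective variety induces a surjection on fundamental groups \cite[Theorem 1.1]{FL}. So $\pi_1(B\cap Z')\to\pi_1(Z^\circ)$ is surjective.

In both cases we pull back the universal family to the preimage of $Z$ in $B$. The resulting family contains each $C_i$, with Kodaira--Spencer class $\xi_i$ for a suitable local coordinate, and its monodromy group is $\Mod_g$.

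\emph{Step 3: semistability and ranks.} At each remaining point of $B$ exactly two branch points collide. A small loop around such a point is a closed lift of a power of a half twist. By Lemma \ref{lem:twist} its monodromy on $H^1$ is unipotent. The Jacobians thus have semistable reduction, and so do the curves \cite[Theorem 2.4]{DM}. Hence the family extends to a projective family $f$ over $B$, with no base change.

The general Kodaira--Spencer class of $f$ is supported on a divisor of degree $d$, so it has rank at most $d$. Since $\rk\xi_1=d$, its rank is exactly $d$, and $\rk\cK=r$. Finally, the fibre of $\cU$ is a monodromy invariant subspace of $H^1(C_1,\bC)$ contained in $H^{1,0}$. The monodromy acts through all of $\Sp_{2g}(\bZ)$, and this action is irreducible. So $\cU=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Theorem \ref{thm:main} realizes the pairs $(0,r)$. Conversely, every non-isotrivial family through a very general curve has $\cU=0$ (cf.\ \cite{FGP}). Indeed, the generic Mumford--Tate group of such a family is $\mathrm{GSp}_{2g}$. Its connected algebraic monodromy group is then normal in $\Sp_{2g}$ \cite[Theorem 1]{And}. It is non-trivial because the family is not isotrivial, so it equals $\Sp_{2g}$ and acts irreducibly.

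(2) The condition is necessary by semicontinuity of the rank. If it holds, then $\xi$ is supported on a divisor of degree $\rk\xi\leq g-r$ by Lemma \ref{lem:cliff}, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
The Clifford index does not increase under specialization. By Lemma \ref{lem:cliff}, a family through $C$ with $\rk\cK=r$ is therefore rigidly supported, and Proposition \ref{prop:necessary} gives the tight pair. Conversely, every effective divisor of degree $g-r$ on $C$ is rigid by Lemma \ref{lem:cliff}, so Proposition \ref{prop:sufficient} gives the family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Put $d=g-r$ and $b=2g+2-4u$. Then \eqref{eq:bound} says that $d\leq b$.

\emph{Necessity.} We may assume $u\geq1$. The map given by Proposition \ref{prop:necessary} has a ramification divisor of degree at least $d\geq1$, so its degree is at least $2$. The Riemann--Hurwitz formula gives $2g-2\geq2(2u-2)+d$, that is, $d\leq b$.

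\emph{Existence.} Assume $d\leq b$. Take a curve $Y$ of genus $u$, a general effective divisor $E$ of degree $b$ on it, and a line bundle $L$ with $L^2\cong\cO_Y(E)$. The associated double covering $\varphi\colon C\to Y$ has genus $g$. If $b\geq u$, then $L$ is a general line bundle of degree $b/2$. If $b<u$, then $E$ is rigid and reduced, so $h^0(L)=0$. In both cases $h^1(L)=\max(0,u-1-b/2)$.

The ramification divisor $R$ of $\varphi$ satisfies $h^0(\omega_C(-R))=h^0(\varphi^*\omega_Y)=u+h^1(L)$. So the number of conditions it imposes on $H^0(\omega_C)$ is
$$g-u-h^1(L)=\min(g-u,b)\geq d.$$
Hence $R$ contains a rigid divisor $D$ of degree $d$. The pair $(\varphi,D)$ is tight because $\deg\varphi=2$, and Proposition \ref{prop:sufficient} gives the required family.

\emph{The last assertion.} If the general fibre has Clifford index greater than $d$, the family is rigidly supported by Lemma \ref{lem:cliff}. For $d=1$ and $g\geq8$ this leaves the trigonal and the hyperelliptic families.

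On a trigonal curve of genus $g\geq8$, every class of rank one tangent to the trigonal locus is supported on a ramification point of the $g^1_3$ \cite[Section 3]{BPZ}. So trigonal families with $d=1$ are rigidly supported too.

In the hyperelliptic case we may assume $u\geq2$. Over a disk, lift the flat sections to closed holomorphic forms \cite{PT}, and take their anti-invariant parts under the hyperelliptic involution. The wedge product of two of them is $dt\wedge\beta$, where $\beta$ is an invariant holomorphic form on each fibre. It is therefore zero. Theorem \ref{thm:cdf} maps the fibres onto a fixed curve of genus at least $u$. These maps are ramified, because the family is not isotrivial. So $2g-2\geq2(2u-2)+1$, which is \eqref{eq:bound}.
\end{proof}

\begin{remark}\label{rmk:outside}
Some hypothesis is needed for \eqref{eq:bound}: for $g\geq3$ and $u=\lfloor g/2\rfloor$, every $r$ with $u\leq r<g$ occurs. Put $d=g-r$ and take $m\in\{d,d+1\}$ with $m\equiv g+1\pmod 2$. Let $P$ and $Q$ be general polynomials of degrees $2(g-u)+2-m$ and $m$, subject to $Q(0)=0$ if $m=d+1$. The smooth models of the curves
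$$y_1^2=P(x),\qquad y_2^2=Q(tx)$$
have genus $g$, and their first cohomology is the direct sum of that of the three intermediate double coverings of the $x$-line. Two of these are isotrivial, and their genera add up to $u$. The third is $y^2=P(x)Q(tx)$, which has genus $g-u$ and exactly $d\leq g-u$ moving Weierstrass points. These points form a rigid divisor, so the Higgs field has rank $d$ by Lemma \ref{lem:rank}. As in Step 2 of the proof of Proposition \ref{prop:sufficient}, a flat section of the third family is invariant under its hyperelliptic involution, and hence is zero. Thus $\rk\cU=u$ and $\rk\cK=r$.
\end{remark}

\end{document}
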